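\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{Comparing simplicial, cubical and globular directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{directed path, simplicial set, cubical set, rigidification, necklace, flow}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\rig}{\mathfrak{C}}
\newcommand{\dP}{\vec{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nec}{\mathcal{N}ec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\sd}{sd}
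\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator*{\hocolim}{hocolim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
The globular realization of a precubical set is known to compute its spaces of directed paths up to homotopy. The known proofs use the length of a directed path, which makes no sense in the presence of the usual degeneracy maps. We prove the comparison for every simplicial set $X$: the space of directed paths between two vertices of $|X|$ is homotopy equivalent to the mapping space of the rigidification $\rig[X]$, compatibly with composition. We also treat arbitrary endpoints. As an application, the comparison holds for the presheaves on any category of cubes and nondecreasing maps, with no cofibrancy or finiteness hypothesis. This covers degeneracies, connections, symmetries, diagonals and transverse maps.
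\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

A precubical set $K$ has a geometric realization, with its directed paths ($d$-paths), and a globular realization $|K|_q$, which is a flow. Gaucher proves in \cite[Corollary~7.9]{G1} that the space of execution paths of $|K|_q$ between two vertices is homotopy equivalent to the space of nonconstant $d$-paths between them. His proof rests on Raussen's natural $d$-paths \cite{R1} and on Ziemia\'nski's cube chains \cite{Z2}; see also \cite{PZ}. Later work treats Moore flows \cite{G4} and larger categories of cubes. The natural and the globular realizations of cofibrant symmetric transverse sets are compared in \cite{G2}, and cube chains are extended in \cite{G3} to the presheaves freely generated by a precubical set over a thick category of cubes.

In all these settings the structure maps preserve the $L_1$-length, and the spaces of $d$-paths split according to it. This fails as soon as a face of a cell may be collapsed. The constant path can then be a limit of nonconstant loops, and a compact family of $d$-paths can cross an unbounded number of cells. We give a proof which uses no length.

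Its natural setting is that of simplicial sets. The counterpart of the globular realization is the rigidification $\rig[X]$ of Cordier and Lurie \cite{HTT}, whose mapping spaces are those of the $(\infty,1)$-category presented by $X$. Let $\dP(X)_a^b$ be the space of $d$-paths from $a$ to $b$ in $|X|$. Let $\Pi(X)$ be the topological category of Moore $d$-paths between vertices.

\begin{thmN}[Theorem~\ref{main} and Corollary~\ref{points}]
For every simplicial set $X$, there is a natural zigzag of weak equivalences between $|\rig[X]|$ and $\Pi(X)$. It is represented by a functor which induces homotopy equivalences
\[|\rig[X](a,b)|\simeq \dP(X)_a^b\]
for all vertices $a,b$. If $a,b$ are arbitrary points of $|X|$, the same formula holds with $X$ replaced, on the left, by an edgewise subdivision.
\end{thmN}

\begin{thmN}[Theorem~\ref{cubical} and Corollary~\ref{flows}]
Let $\A$ be any category whose objects are the posets $\{0<1\}^n$ and whose maps are nondecreasing. For every presheaf $K$ on $\A$, the spaces of $d$-paths between vertices of $K$ are homotopy equivalent to the mapping spaces of the globular realization of $K$.
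\end{thmN}

For precubical sets, this is \cite[Corollary~7.9]{G1}. To our knowledge, it is new for cubical sets with degeneracies or connections, and for non-cofibrant transverse sets.

On the simplicial side, the closest earlier work is Ziemia\'nski's cubical model for the path spaces of directed simplicial complexes \cite{Z1}. Krishnan's approximation theorems \cite{K1,K2} allow degeneracies, but they concern directed maps up to directed homotopy. The undirected analogue of Theorem~\ref{main}, for a localization of $\rig[X]$, is in \cite{MRZ}.

Here is the idea of the proof. A $d$-path can be drawn as finitely many rising curves in a square whose axes are time and coordinate value. We cross this square along a descending staircase whose horizontal steps avoid the curves. A horizontal step can be contracted to a vertex, and a vertical step lies in one simplex. This turns the path into a finite chain of segments. The difficulty is to do so continuously on the whole path space, as a homotopy equivalence requires. We solve it by taking the horizontal steps in the gaps of a Cantor set, so that they never overlap, and by merging local choices of staircases with a max--min formula.

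Several ingredients are borrowed. The action of reparametrizations on the coordinates of $|X|$ is that of \cite{Dr}. Time-dependent changes of coordinates are used to tame precubical $d$-paths in \cite{Z2,R2}. Chains of segments are close to the simplicial Moore paths of \cite{BG}. Cutting the time interval with a partition of unity goes back to Hurewicz and Dold \cite{Do}, and the max--min formula is a Sugeno integral \cite{Su}. Section~\ref{rig_sec} follows the method of gadgets of Dugger and Spivak \cite{DS}.

\subsection*{Outline of the paper}

Section~\ref{path_sec} defines the $d$-paths of a simplicial set. Section~\ref{chain_sec} introduces a CW-complex of chains of segments. Section~\ref{retract_sec} prepares the contraction of the horizontal steps, and Section~\ref{stair_sec} chooses the staircases. Section~\ref{round_sec} proves that chains and $d$-paths have the same homotopy type. Section~\ref{rig_sec} deduces the main theorem. Section~\ref{cube_sec} applies it to cubical sets and flows.

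\subsection*{Prerequisites and notations}

As in \cite{G1}, we work in the cartesian closed category of $\Delta$-generated spaces. Subspaces, products and compact-open topologies are $\Delta$-kelleyfied. Geometric realization preserves finite limits. Composition of paths is written from left to right and denoted by $*$. Homotopy colimits are given by the Bousfield--Kan formula; they preserve objectwise weak equivalences \cite[Appendix~A]{DI}. The results needed about $\rig$ are recalled in Theorem~\ref{DS}.

\subsection*{Warning}

Unlike in \cite{G1}, $d$-paths may be constant and need not be tame. As in Grandis' colimits of directed spaces \cite{Gr}, they are finite concatenations of paths in cells. The results hold for the larger class of controlled paths of Definition~\ref{structure}. Nothing is claimed about infinite concatenations which are not controlled.

\section{Directed paths of a simplicial set}\label{path_sec}

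\begin{nota}
Let $|\Delta^n|=\{x\in\mathbb{R}^n\mid 1\geq x_1\geq\dots\geq x_n\geq 0\}$, with the product order. Put $x_0=1$ and $x_{n+1}=0$. The barycentric coordinates of $x$ are $\bar x_i=x_i-x_{i+1}$ for $0\leq i\leq n$, and $\supp x=\{i\mid \bar x_i>0\}$. The word \emph{coordinates} alone refers to $x_1,\dots,x_n$. For $\sigma\in X_n$, the image of $x$ in $|X|$ is denoted by $\sigma(x)$.
\end{nota}

A nondecreasing map $\theta:[m]\to[n]$ induces a map $\theta_*:|\Delta^m|\to|\Delta^n|$ which deletes or repeats coordinates and inserts $0$'s and $1$'s. It is affine and nondecreasing. Note that arbitrary coordinates can be inserted in $x$ without changing the point $\sigma(x)$, provided that $\sigma$ is replaced by a suitable degeneracy.

\begin{nota}
Let $\M$ be the convex space of nondecreasing surjections $[0,1]\to[0,1]$. For an interval $W=\left]c,d\right[\subset[0,1]$, let $h_W\in\M$ be equal to $0$ on $[0,c]$, to $1$ on $[d,1]$, and affine on $W$.
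\end{nota}

An element $h$ of $\M$ acts on $|\Delta^n|$ by $hx=(h(x_1),\dots,h(x_n))$, and this commutes with every $\theta_*$. We obtain a continuous action of $\M$ on $|X|$. It is natural in $X$ and fixes the vertices.

\begin{prop}\label{order}
Let $h,h'\in\M$ and $c\in[0,1]$ be such that $h=0$ on $[0,c]$ and $h'=1$ on $[c,1]$. Let $x,y,y'\in|\Delta^n|$ with $\supp y\subset\supp hx$ and $\supp y'\subset \supp h'x$. Then $y\leq y'$.
\end{prop}

\begin{proof}
If $i\in\supp hx$, then $h(x_i)>0$, so $x_i>c$. If $j\in\supp h'x$, then $h'(x_{j+1})<1$, so $x_{j+1}<c$. Hence $i\leq j$. Let $k=\max\supp y$. Then $y_l=0$ for $l>k$, and $y'_l=1$ for $l\leq k$.
\end{proof}

\begin{defn}\label{structure}
Let $\gamma:[0,1]\to|X|$ be continuous.
\begin{enumerate}
\item It is a \emph{simplicial $d$-path} if it is a finite concatenation of paths $t\mapsto\sigma(x(t))$ with $x$ continuous and nondecreasing.
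\item It is \emph{controlled} if there are finitely many continuous nondecreasing maps $\xi_1,\dots,\xi_n:[0,1]\to[0,1]$ such that each $\gamma(t)$ can be written $\sigma(x)$ with all coordinates of $x$ in $\{0,1,\xi_1(t),\dots,\xi_n(t)\}$.
\end{enumerate}
A \emph{directed structure} on $X$ is a set $\D$ of controlled paths which contains the simplicial $d$-paths and is closed under concatenation, under precomposition with continuous nondecreasing maps $[0,1]\to[0,1]$, and under the action of $\M$. Its elements are called \emph{$d$-paths}. The space of $d$-paths from $a$ to $b$ is denoted by $\dP(X)_a^b$.
\end{defn}

The simplicial $d$-paths form the least directed structure, which is the default one. The controlled paths form the greatest one. Intermediate structures are needed for cubical sets, since a nondecreasing path of the square may cross the diagonal infinitely often.

From now on, we fix $X$, a directed structure $\D$ and two vertices $a,b$.

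\section{Chains of segments}\label{chain_sec}

\begin{defn}
A \emph{segment} is a point of $\Seg(X)=|X^{\Delta^1}|$. The evaluation map $\Seg(X)\times[0,1]\to|X|$ gives it an underlying path, and thus a source and a target. It is \emph{constant} if it belongs to $|X|\subset \Seg(X)$.
\end{defn}

The underlying path is a simplicial $d$-path. Indeed, it is the image of a path $t\mapsto(y,t)$ under a map $|\Delta^m\times\Delta^1|\to|X|$. This path runs successively through the simplices of the prism, and its coordinates there are $y_1,\dots,y_m,t$ in decreasing order.

\begin{prop}\label{segment}
For $\sigma\in X_n$ and $x\leq x'$ in $|\Delta^n|$, there is a segment $\langle\sigma;x,x'\rangle$ from $\sigma(x)$ to $\sigma(x')$, continuous in $(x,x')$ and constant when $x=x'$, such that $\langle\theta^*\sigma;x,x'\rangle=\langle\sigma;\theta_*x,\theta_*x'\rangle$.
\end{prop}

\begin{proof}
It suffices to see that the closed embedding $\Seg(\Delta^n)\subset|\Delta^n|\times|\Delta^n|$ has image $\{x\leq x'\}$. This image consists of the pairs $(\theta_*y,\theta'_*y)$ with $\theta\leq\theta'$, and these satisfy $\theta_*y\leq\theta'_*y$. Conversely, let $x\leq x'$. Let $y$ be the decreasing list of the distinct coordinates of $x$ and $x'$ lying in $]0,1[$. Put $\theta(i)=\#\{j\geq1\mid x_j\geq y_i\}$, and define $\theta'$ likewise. Then $x=\theta_*y$, $x'=\theta'_*y$ and $\theta\leq\theta'$.
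\end{proof}

\begin{nota}
For a nonempty finite linear order $F$, let $I_F$ be a string of consecutive edges indexed by $F$, so that $|I_F|=[0,\#F]$. Write $I_n$ when $F=\{1<\dots<n\}$. Let $C_F$ be the realization of the fiber of $X^{I_F}\to X\times X$ over $(a,b)$.
\end{nota}

Thus $C_F$ is the space of composable families of segments from $a$ to $b$ indexed by $F$. An order embedding $F\to F'$ induces a surjection $I_{F'}\to I_F$, and hence a map $C_F\to C_{F'}$ which inserts constant segments. We call it a \emph{padding}.

\begin{prop}\label{padding}
Any two paddings $C_F\to C_{F'}$ are homotopic.
\end{prop}

\begin{proof}
Two embeddings are related by a sequence of moves, each shifting one element to an adjacent free place. For one such move, the two surjections $I_{F'}\to I_F$ differ at a single inner vertex. Both send the two edges containing this vertex into the same edge of $I_F$. They are therefore related by a simplicial homotopy $I_{F'}\times\Delta^1\to I_F$ which is constant on the endpoints.
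\end{proof}

\begin{nota}\label{gaps}
Let $\Lambda$ be the set of gaps $q=\left]q^-,q^+\right[$ of the middle-thirds Cantor set built on $[0,1/2]$. We order it \emph{from top to bottom}: $q<q'$ means that $q$ lies above $q'$. Let $\Sigma=\Lambda\times\{1,2,3\}$, with the lexicographic order. Let $V_{(q,i)}$ be the $i$-th open third of $]1-q^+,1-q^-[$. The intervals $V_e$, for $e\in\Sigma$, are disjoint and arranged in increasing order.
\end{nota}

Let $F\subset\Sigma$ be finite. The \emph{concatenation} of a composable family of $d$-paths $(\delta_e)_{e\in F}$ is the $d$-path which runs through $\delta_e$ during $V_e$ and does not move at other times. It is unchanged when constant paths are inserted.

\begin{defn}
The \emph{space of chains} is $C(X)_a^b=\varinjlim_{F\subset\Sigma}C_F$. Concatenation of the underlying paths defines a natural map $\Phi:C(X)_a^b\to\dP(X)_a^b$.
\end{defn}

The space of chains is the realization of a simplicial set. For $\delta\in C_F\subset|X^{I_F}|$, the point $\Phi(\delta)(t)$ is the value of $\delta$ at $\varphi_F(t)=\sum_{e\in F}h_{V_e}(t)\in|I_F|$.

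\section{Retracting onto the vertices}\label{retract_sec}

We need a neighborhood retraction onto $X_0$ which lifts coherently to all simplices. It is not required to be nondecreasing.

\begin{prop}\label{retraction}
There are an open neighborhood $U$ of $X_0$ in $|X|$ and, for all $\sigma\in X_n$, continuous maps $r_\sigma:\sigma^{-1}(U)\to|\Delta^n|$ such that
\begin{enumerate}
\item $\supp r_\sigma(x)\subset\supp x$;
\item $\theta_*\circ r_{\theta^*\sigma}=r_\sigma\circ\theta_*$ for all $\theta$;
\item $\sigma(r_\sigma(x))$ is a vertex.
\end{enumerate}
In particular, $\sigma(x)\mapsto\sigma(r_\sigma(x))$ is a well-defined locally constant map $v:U\to X_0$.
\end{prop}

\begin{proof}
Each point of $|X|$ is uniquely of the form $\rho(y)$, with $\rho\in X_m$ nondegenerate and $y$ interior. Suppose that for each such point of a subset $U$ we have chosen $y'\in|\Delta^m|$ with $\rho(y')\in X_0$. If $\sigma(x)=\rho(y)$, then the face of $\sigma$ spanned by $\supp x$ is $s^*\rho$ for a unique surjection $s:\supp x\to[m]$, and $s_*x=y$. Define $r_\sigma(x)$ by its barycentric coordinates
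\[\overline{r_\sigma(x)}_i=\bar x_i\,\frac{\overline{y'}_{s(i)}}{\bar y_{s(i)}}\quad\hbox{for }i\in\supp x,\qquad \overline{r_\sigma(x)}_i=0\quad\hbox{otherwise.}\]
Then (1) is clear, and (3) holds because $s_*r_\sigma(x)=y'$. Property (2) holds because $\theta_*$ adds up barycentric coordinates along the fibers of $\theta$, and because the surjection attached to $(\theta^*\sigma,x)$ is the composite of $\theta$ with the one attached to $(\sigma,\theta_*x)$.

If $r_\rho$ is continuous, then so is $r_\sigma$ for every degeneracy $\sigma=s^*\rho$. Indeed,
\[\overline{r_\sigma(x)}_i=\frac{\bar x_i}{\overline{s_*x}_{s(i)}}\cdot\overline{r_\rho(s_*x)}_{s(i)}.\]
The first factor is bounded by $1$. The second one is continuous and, by (1), vanishes where the denominator does.

We now construct $U$ and the points $y'$ by induction on the skeleta, starting from $U_0=X_0$. Suppose that $U_{n-1}$ is open in the $(n-1)$-skeleton and that the maps $r_\sigma$ are continuous for all simplices of this skeleton. Let $\rho\in X_n$ be nondegenerate. The set $B=\rho^{-1}(U_{n-1})$ is open in $|\partial\Delta^n|$, and $r_\rho$ is continuous on $B$ by (2) applied to the faces. Let $o$ be the barycenter. Add to $U_{n-1}$ all points $\rho(y)$ with $y=(1-\lambda)z+\lambda o$, $z\in B$ and $0<\lambda<1$, and put $y'=r_\rho(z)$. Doing so for all $\rho$ gives an open subset $U_n$ of the $n$-skeleton, and each $r_\rho$ is continuous on $\rho^{-1}(U_n)$. Take $U=\bigcup U_n$.
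\end{proof}

\begin{nota}
Choose a continuous map $g:|X|\to[0,1]$ equal to $1$ on $X_0$ and to $0$ outside $U$. Put $f=\min(1,2g)$. For $q\in\Lambda$ with midpoint $q^0$, let
\[u_q=h_{]q^0,q^+[},\qquad w_q=h_{]q^-,q^0[},\qquad \M_q=\{h\in\M\mid h=0\hbox{ on }[0,q^+]\}.\]
For $h\in\M$ and $s\in[0,1]$, let $h^s=(1-s)\id+sh$.
\end{nota}

\begin{prop}\label{E}
Let $q\in\Lambda$. There are two segments $E_q^-(z;h,\psi,s)$ and $E_q^+(z;h,\psi,s)$, depending continuously on $(z,h,\psi,s)\in|X|\times\M_q\times[0,1]^2$, with the following properties. Put $h'=(1-\psi)h+\psi w_q$.
\begin{enumerate}
\item The source of $E_q^-$ is $h^sz$, its target is the source of $E_q^+$, and the target of $E_q^+$ is $(h')^sz$.
\item Both segments are constant if $\psi=0$ or $s=0$.
\item If $\psi=s=f(u_qz)=1$, then the target of $E_q^-$ is $v(u_qz)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $z=\sigma(x)$ and put $\psi'=\min(\psi,f(u_qz))$. Let
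\[p=(1-\psi')\,hx+\psi'\,r_\sigma(u_qx),\]
where the last term is $0$ if $\psi'=0$. The point $p$ is continuous in $(x,h,\psi)$ because $r_\sigma$ is bounded. Proposition~\ref{order} gives $hx\leq w_qx$ and, when $u_qz\in U$, also $hx\leq r_\sigma(u_qx)\leq w_qx$. Since $\psi'\leq\psi$, we obtain $hx\leq p\leq h'x$. Put $p^s=(1-s)x+sp$ and
\[E_q^-=\langle\sigma;h^sx,p^s\rangle,\qquad E_q^+=\langle\sigma;p^s,(h')^sx\rangle.\]
The maps $\theta_*$ are affine and commute with $\M$ and with $r$. By Proposition~\ref{segment}, these segments therefore depend only on $z$, and not on $(\sigma,x)$. They are continuous on each simplex, hence continuous by cartesian closedness. The three properties are read off from the formulas.
\end{proof}

\section{Staircases}\label{stair_sec}

\begin{defn}
A \emph{staircase} is a finitely supported probability measure $\mu$ on $\Lambda$. Its \emph{step} at $q$ is the time interval $J_q(\mu)=[\mu({<}q),\mu({\leq}q)]$.
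\end{defn}

The steps cover $[0,1]$ in the order of $\Lambda$. One should think of $\mu$ as staying in the gap $q$ during $J_q(\mu)$.

\begin{prop}\label{local}
For each controlled path $\gamma$, there is a staircase $\nu$ with rational values such that
\begin{equation}\label{good}
g(u_q\gamma(t))>1/2\quad\hbox{whenever }\nu(q)>0\hbox{ and }t\in J_q(\nu).
\end{equation}
\end{prop}

\begin{proof}
Sorting the control functions pointwise keeps them continuous and nondecreasing. So assume $\xi_1\geq\dots\geq\xi_n$, and put $\xi_{n+1}=0$. Choose $q_0<\dots<q_n$ in $\Lambda$. Let $j(t)$ be the least $j\in\{0,\dots,n\}$ such that $\xi_{j+1}(t)\leq q_j^-$. It is nondecreasing in $t$. For $j=j(t)$, one has $\xi_i(t)\leq q_j^-$ when $i>j$, and $\xi_i(t)>q_{j-1}^-\geq q_j^+$ when $1\leq i\leq j$. Thus $u_{q_j}\gamma(t)$ has a presentation whose coordinates are all $0$ or $1$, so it is a vertex.

Let $\nu(q_j)$ be the length of the interval $\{t\mid j(t)=j\}$. If this length is positive, then $J_{q_j}(\nu)$ is the closure of that interval, and $g(u_{q_j}\gamma(t))=1$ on it. So \eqref{good} holds. It is an open condition on the staircases with a given support, hence $\nu$ can be taken rational.
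\end{proof}

Condition \eqref{good} is not preserved by convex combinations of staircases. The next proof merges them in another way.

\begin{prop}\label{global}
One can attach to each $\gamma\in\dP(X)_a^b$ a staircase $\mu_\gamma$ and numbers $\psi_q(\gamma)\in[0,1]$, for $q\in\Lambda$, so that:
\begin{enumerate}
\item The maps $\gamma\mapsto\mu_\gamma(q)$ and $\psi_q$ are continuous. Every $\gamma$ has a neighborhood on which all but finitely many $\psi_q$ vanish identically.
\item If $\mu_\gamma(q)>0$, then $\psi_q(\gamma)=1$ and $f(u_q\gamma(t))=1$ for all $t\in J_q(\mu_\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a rational staircase $\nu$, let $N_\nu$ be the set of $\gamma$ satisfying \eqref{good}. It is a cozero set, the minimum of $g(u_q\gamma(t))$ over a compact interval being continuous in $\gamma$. By Proposition~\ref{local}, the $N_\nu$ form a countable cozero cover. There is therefore a locally finite partition of unity $(\chi_\nu)$ with $\chi_\nu=0$ outside $N_\nu$. Put
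\[\lambda_\nu=\frac{2\chi_\nu}{\max_{\nu'}\chi_{\nu'}},\qquad \pi_\nu=\frac{\max(0,\lambda_\nu-1)}{\sum_{\nu'}\max(0,\lambda_{\nu'}-1)},\qquad \psi_q=\min\Big(1,\sum_{\nu(q)>0}\lambda_\nu\Big).\]
The maps $\psi_q$ satisfy (1). For an initial segment $L$ of $\Lambda$, define
\[T_\gamma(L)=\max_S\ \min\Big(\sum_{\nu\in S}\pi_\nu(\gamma),\ \min_{\nu\in S}\nu(L)\Big),\]
where $S$ runs over the nonempty finite sets of rational staircases. Staircases of weight $\pi_\nu(\gamma)=0$ may be included or omitted without changing the maximum. Hence $T_\gamma(L)$ is continuous in $\gamma$.

Let $\Lambda_\gamma$ be the union of the supports of the staircases of positive weight. It is finite. The number $T_\gamma(L)$ is nondecreasing in $L$ and depends only on $L\cap\Lambda_\gamma$. It is $0$ if $L$ misses $\Lambda_\gamma$, and $1$ if $L$ contains $\Lambda_\gamma$. So there is a unique staircase $\mu_\gamma$ with $\mu_\gamma(L)=T_\gamma(L)$ for all $L$, and (1) is proved.

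Suppose that $T_\gamma({<}q)<t<T_\gamma({\leq}q)$. Choose a set $S$ of staircases of positive weight which realizes $T_\gamma({\leq}q)$. Its total weight exceeds $t$, and $\nu({\leq}q)>t$ for all $\nu\in S$. Since $T_\gamma({<}q)<t$, some $\nu\in S$ satisfies $\nu({<}q)<t$. For this $\nu$, one has $\nu(q)>0$, $t\in J_q(\nu)$ and $\lambda_\nu(\gamma)>1$. In particular $\gamma\in N_\nu$. Thus $\psi_q(\gamma)=1$ and $f(u_q\gamma(t))=1$. The last equality extends to the endpoints of the step by continuity.
\end{proof}

\section{Comparing chains and \texorpdfstring{$d$}{d}-paths}\label{round_sec}

We construct one homotopy and use it twice, for $d$-paths and for chains.

\begin{nota}\label{Q}
Let $Q$ be one of the following spaces.
\begin{itemize}
\item[(A)] The space $\D$ of all $d$-paths, with free endpoints.
\item[(B)] The space $|X^{I_{F_0}}|$, for a nonempty finite $F_0\subset\Sigma$. The underlying $d$-path of $\delta\in Q$ takes $t$ to the value of $\delta$ at $\varphi_{F_0}(t)$.
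\end{itemize}
Let $Q_a^b$ be the space of elements of $Q$ from $a$ to $b$. Let $Q^F$ be the space of composable families of elements of $Q$ from $a$ to $b$ indexed by $F$.
\end{nota}

In both cases, $\M$ acts on $Q$, compatibly with sources, targets and constant elements. A segment defines an element of $Q$: its underlying path in case (A), and its padding along the first element of $F_0$ in case (B).

Moreover, for $\delta\in Q$ with underlying path $\gamma$ and for $t\leq t'$, there is a \emph{restriction} $\delta|_t^{t'}\in Q$ from $\gamma(t)$ to $\gamma(t')$. It is continuous in $(\delta,t,t')$, it is constant if $t=t'$, and $\delta|_0^1=\delta$. In case (A), precompose with $j\mapsto\min(\max(j,t),t')$. In case (B), put $I=I_{F_0}$ and observe that $\min,\max:I\times I\to I$ are simplicial maps. So $(y,y',j)\mapsto\min(\max(j,y),y')$ induces a simplicial map $X^I\times I\times I\to X^I$. Evaluate its realization at $(\delta,\varphi_{F_0}(t),\varphi_{F_0}(t'))$.

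Fix $q_*\in\Lambda$. Call a finite set $\Lambda'\subset\Lambda$ \emph{sufficient} for $\gamma$ if it contains $q_*$ and all $q$ with $\psi_q(\gamma)>0$.

\begin{prop}\label{homotopy}
There is a continuous map $R:\dP(X)_a^b\to C(X)_a^b$ with the following property. Let $\delta\in Q_a^b$ have underlying path $\gamma$, let $\Lambda'$ be sufficient for $\gamma$, and put $F=\Lambda'\times\{1,2,3\}$. Then $R(\gamma)\in C_F$, and there is a path in $Q^F$
\begin{itemize}
\item from the family having $\delta$ in place $(q_*,3)$ and constants elsewhere,
\item to the family of segments $R(\gamma)$.
\end{itemize}
For fixed $\Lambda'$, this path is continuous in $\delta$. Enlarging $\Lambda'$ only inserts constant elements.
\end{prop}

\begin{proof}
Write $\psi_q=\psi_q(\gamma)$. Define $h_q^-,h_q^+\in\M$ by induction on $q\in\Lambda'$. For the first element, $h_q^-=h_{]1/2,1[}$. For the other ones, $h_q^-=h_{q'}^+$, where $q'$ is the predecessor of $q$ in $\Lambda'$. In all cases,
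\[h_q^+=(1-\psi_q)h_q^-+\psi_qw_q.\]
The map $h_q^-$ is a convex combination of $h_{]1/2,1[}$ and of maps $w_{q'}$ with $q'<q$. Hence $h_q^-\in\M_q$.

Let $\mu$ be a staircase supported in $\Lambda'$ and let $s,\tau\in[0,1]$. Write $J_q(\mu)=[t_q^-,t_q^+]$ and $t_q=(1-\tau)t_q^-+\tau t_q^+$. Fill the three places of $q$ with
\begin{equation}\label{triple}
E_q^-\big(\gamma(t_q^-);h_q^-,\psi_q,s\big),\qquad E_q^+\big(\gamma(t_q);h_q^-,\psi_q,s\big),\qquad (h_q^+)^s\big(\delta|_{t_q}^{t_q^+}\big).
\end{equation}
The parameters move in three stages.
\begin{enumerate}
\item With $s=\tau=0$, move $\mu$ linearly from the Dirac measure at $q_*$ to $\mu_\gamma$.
\item With $\mu=\mu_\gamma$ and $\tau=0$, move $s$ from $0$ to $1$.
\item With $\mu=\mu_\gamma$ and $s=1$, move $\tau$ from $0$ to $1$.
\end{enumerate}

Let us check that the family is composable at all times. By Proposition~\ref{E}(1), the triple \eqref{triple} starts at $(h_q^-)^s\gamma(t_q^-)$, ends at $(h_q^+)^s\gamma(t_q^+)$, and its last two terms are composable. Consecutive triples therefore match. The family goes from $a$ to $b$ because $\M$ fixes the vertices. The first two terms of \eqref{triple} are composable whenever $t_q=t_q^-$. The only other case is stage (3) with $\mu_\gamma(q)>0$. By Propositions~\ref{global}(2) and~\ref{E}(3), the two points to be compared are then $v(u_q\gamma(t_q^-))$ and $v(u_q\gamma(t_q))$. They are equal, since $u_q\gamma(J_q(\mu_\gamma))$ is a connected subset of $U$.

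If $q\neq q_*$ and $\psi_q=0$, then $\mu(q)=0$ throughout and $h_q^+=h_q^-$. The triple \eqref{triple} is then constant, by Proposition~\ref{E}(2). This proves the assertion about enlarging $\Lambda'$. Continuity in $\delta$ follows from Propositions~\ref{E} and~\ref{global}(1).

At the beginning of stage (1), all terms are constant except $\delta|_0^1=\delta$ in place $(q_*,3)$. At the end of stage (3), the third term of each triple is constant. The family then consists of segments which depend only on $\gamma$. In case (A), this defines $R(\gamma)\in C_F$. The map $R$ is continuous because, by Proposition~\ref{global}(1), a single $\Lambda'$ is sufficient on a neighborhood of any given path.
\end{proof}

\begin{thm}\label{chains}
The map $\Phi:C(X)_a^b\to\dP(X)_a^b$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Apply Proposition~\ref{homotopy} in case (A) and concatenate. The result does not depend on $\Lambda'$, which can be chosen locally constant. We obtain a homotopy from $\gamma\mapsto\gamma\circ h_{V_{(q_*,3)}}$ to $\Phi R$. Since $\M$ is convex, $\Phi R\simeq\id$.

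Let $Y$ be a finite CW-complex and let $c:Y\to C(X)_a^b$ be continuous. We claim that $R\Phi c\simeq c$. The map $c$ factors through some $C_{F_0}$, which is the space $Q_a^b$ of case (B), and the underlying path of $c(y)$ is $\Phi c(y)$. By compactness, a single $\Lambda'$ is sufficient for all these paths. Since $Q^F=C_{F\times F_0}$ for the lexicographic order, Proposition~\ref{homotopy} gives a homotopy in $C_{F\times F_0}$ between a padding of $c:Y\to C_{F_0}$ and a padding of $R\Phi c:Y\to C_F$. Embed $F\times F_0$ in a finite subset of $\Sigma$ containing $F_0\cup F$. The claim follows from Proposition~\ref{padding}.

Taking for $Y$ a point shows that $\Phi$ is injective on $\pi_0$. Taking for $Y$ a sphere shows that $c$ is null-homotopic whenever $\Phi c$ is. So $\Phi$ is injective on all homotopy groups. Since $\Phi R\simeq\id$, it is surjective on $\pi_0$ and on the homotopy groups based at the points $R(\gamma)$. These points meet every path component. Hence $\Phi$ is a weak homotopy equivalence, and so is $R$. Then $R\Phi$ is a self-map of a CW-complex which is a weak homotopy equivalence, hence a homotopy equivalence. Thus $\Phi$ has homotopy inverses on both sides.
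\end{proof}

\section{Comparing the rigidification and \texorpdfstring{$d$}{d}-paths}\label{rig_sec}

The functor $\rig$ from simplicial sets to simplicial categories is colimit-preserving. For the nerve of a poset $P$, the mapping space $\rig[NP](x,y)$ is the nerve of the poset of finite chains of $P$ from $x$ to $y$, ordered by inclusion.

A \emph{necklace} is a simplicial set $\Delta^{n_1}\vee\dots\vee\Delta^{n_k}$, where the last vertex of each simplex is glued to the first vertex of the next one. We take $n_i\geq1$ and $k\geq0$, the empty wedge being $\Delta^0$. It is bipointed by its first and last vertices $\alpha$ and $\omega$. Let $\Nec/X$ be the category of bipointed maps from necklaces to $(X,a,b)$. The nerves of these categories, for all $(a,b)$, form a simplicial category $\rig^{nec}[X]$ under the wedge.

\begin{thm}[{\cite[Theorems~1.2 and~1.4]{DS}}]\label{DS}
There is a natural zigzag of weak equivalences of simplicial categories, all equal to the identity on objects, between $\rig[X]$ and $\rig^{nec}[X]$. The map $\rig[X\times Y]\to\rig[X]\times\rig[Y]$ is a weak equivalence.
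\end{thm}

\begin{nota}
Let $Z_{n,m}$ be obtained from $I_n\times\Delta^m$ by collapsing $\{0\}\times\Delta^m$ to a vertex $\alpha$ and $\{n\}\times\Delta^m$ to a vertex $\omega$. Let $\G$ be the full subcategory of bipointed simplicial sets spanned by the necklaces and the $Z_{n,m}$, with $n\geq1$ and $m\geq0$. Its objects carry the least directed structure.
\end{nota}

\begin{prop}\label{gadget}
For $G\in\G$, the spaces $\dP(G)_\alpha^\omega$ and $|\rig[G](\alpha,\omega)|$ are contractible.
\end{prop}

\begin{proof}
There is a simplicial map $H:G\times I_k\to G$, for some $k$, with $H(-,0)=\alpha$, $H(-,k)=\id_G$ and $H(\alpha,-)=\alpha$. For a necklace whose successive simplices have endpoints $v_0<\dots<v_k$, take $H(x,j)=\min(x,v_j)$. For $Z_{n,m}$, take $k=n+1$ and the map induced by
\[(i,l,j)\mapsto(\min(i,j),0)\quad\hbox{for }j\leq n,\qquad (i,l,n+1)\mapsto(i,l).\]

For $\gamma\in\dP(G)_\alpha^\omega$ and $t\in[0,1]$, the path $H(\gamma(t),-)*\gamma|_t^1$ is a simplicial $d$-path from $\alpha$ to $\omega$. It is a reparametrization of $\gamma$ for $t=0$, and it does not depend on $\gamma$ for $t=1$. So $\dP(G)_\alpha^\omega$, which contains $H(\omega,-)$, is contractible.

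Since $\rig[I_k](0,k)$ is a point, the projection
\[\rig[G\times I_k]\big((\alpha,0),(\omega,k)\big)\longrightarrow\rig[G](\alpha,\omega)\]
is a weak equivalence by Theorem~\ref{DS}. It has two sections. The first one follows $\{\alpha\}\times I_k$ and then $G\times\{k\}$. The second one follows $G\times\{0\}$ and then $\{\omega\}\times I_k$. Their realizations are therefore homotopic. The functor $\rig[H]$ takes the first one to the identity of $\rig[G](\alpha,\omega)$, and the second one to a constant map.
\end{proof}

\begin{defn}
The topological category $\Pi(X)$ has set of objects $X_0$. Its space $\Pi(X)(a,b)$ consists of the pairs $(\ell,\gamma)\in[0,\infty[\times\dP(X)_a^b$ such that $\gamma$ is constant if $\ell=0$. Such a pair is viewed as a path defined on $[0,\ell]$, and composition is the Moore composition.
\end{defn}

The projection $\Pi(X)(a,b)\to\dP(X)_a^b$ is a natural homotopy equivalence, with inverse $\gamma\mapsto(1,\gamma)$.

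\begin{thm}\label{main}
Let $X$ be a simplicial set with any directed structure. There is a zigzag of weak equivalences of topological categories between $|\rig[X]|$ and $\Pi(X)$. It is the identity on objects, and it is natural for the simplicial maps which preserve $d$-paths. It is represented by a functor $\Theta:|\rig[X]|\to\Pi(X)$ inducing homotopy equivalences
\[|\rig[X](a,b)|\simeq\dP(X)_a^b\qquad\hbox{for all }a,b\in X_0.\]
\end{thm}

\begin{proof}
Let $\G/X$ be the category of bipointed maps $G\to(X,a,b)$ with $G\in\G$. Consider the commutative square
\[\begin{CD}
\hocolim_{\G/X}C(G)_\alpha^\omega @>>> C(X)_a^b\\
@V{\Phi}VV @VV{\Phi}V\\
\hocolim_{\G/X}\dP(G)_\alpha^\omega @>>> \dP(X)_a^b.
\end{CD}\]
The vertical maps are weak equivalences by Theorem~\ref{chains}.

Let us prove that the top map is one too. It is the realization of a filtered colimit of simplicial maps, so we may replace $C$ by $C_F$, with $\#F=n$. The $m$-simplices of the simplicial set defining $C_F$ are the bipointed maps out of $Z=Z_{n,m}$. Arguing degreewise, it suffices to show that
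\[\hocolim_{\G/X}\mathrm{Hom}(Z,G)\longrightarrow\mathrm{Hom}(Z,X)\]
is a weak equivalence. Its fiber over a map $Z\to X$ is the nerve of the category of factorizations $Z\to G\to X$. This category has an initial object, since $Z\in\G$. So the top map, and hence the bottom map, is a weak equivalence.

The comma category of $\Nec/X\subset\G/X$ over $G\to X$ is $\Nec/G$. Its nerve is contractible by Theorem~\ref{DS} and Proposition~\ref{gadget}. By Quillen's Theorem~A, the inclusion induces a weak equivalence of nerves. All spaces $\dP(G)_\alpha^\omega$ being contractible, it also induces a weak equivalence of homotopy colimits. Put
\[\mathcal{H}(X)(a,b)=\hocolim_{(T\to X)\in\Nec/X}\Pi(T)(\alpha,\omega).\]
We have proved that both maps
\[|\rig^{nec}[X](a,b)|\longleftarrow\mathcal{H}(X)(a,b)\longrightarrow\Pi(X)(a,b)\]
are weak equivalences. The wedge of necklaces and the Moore composition make $\mathcal{H}(X)$ a topological category, and these two maps are functors. Theorem~\ref{DS} completes the zigzag.

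In the Dwyer--Kan model structure on simplicial categories with set of objects $X_0$ \cite[\S7]{DK}, $\rig[X]$ is cofibrant and the singular complex of $\Pi(X)$ is fibrant. So the zigzag is represented by a functor $\Theta$. On mapping spaces, it induces weak equivalences from CW-complexes to spaces which have the homotopy type of CW-complexes by Theorem~\ref{chains}. They are homotopy equivalences by Whitehead's theorem.
\end{proof}

The functor $\rig$ is a left Quillen equivalence from the Joyal model structure to simplicial categories \cite[Theorem~2.2.5.1]{HTT}. We obtain:

\begin{cor}
With the least directed structures, a map of simplicial sets is a Joyal equivalence if and only if $\Pi$ takes it to a Dwyer--Kan equivalence. Every small $(\infty,1)$-category is equivalent to some $\Pi(X)$.
\end{cor}

\begin{exa}
Let $X=\Delta^n/\partial\Delta^n$ with $n\geq2$. Then $|\rig[X]|$ is the free monoid on the pointed space $[0,1]^{n-1}/\partial[0,1]^{n-1}$. By James' theorem, the space of directed loops at the vertex is homotopy equivalent to $\Omega\mathbf{S}^n$. It is connected, so it has no nontrivial splitting by length.
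\end{exa}

The $k$-fold edgewise subdivision of $X$ is defined by $(\sd_kX)_m=X([m]\star\dots\star[m])$, with $k$ factors in the join.

\begin{cor}\label{points}
Let $z,z'$ be arbitrary points of $|X|$. For some $k$, there is a homeomorphism $D:|\sd_kX|\to|X|$ taking two vertices $a,b$ to $z,z'$ and such that
\[\dP(X)_z^{z'}\simeq|\rig[\sd_kX](a,b)|.\]
\end{cor}

\begin{proof}
Choose $1=c_0>c_1>\dots>c_k=0$ containing all coordinates of the nondegenerate presentations of $z$ and $z'$. Put $W_j=\left]c_j,c_{j-1}\right[$. For $\sigma\in(\sd_kX)_m$ and $x\in|\Delta^m|$, let $D(\sigma(x))=\sigma(y)$, where $y$ is the decreasing list made of $c_1,\dots,c_{k-1}$ and of the $km$ numbers $c_j+(c_{j-1}-c_j)x_i$. For equidistant $c_j$, this is the homeomorphism of \cite[Lemma~1.1]{BHM}. The general case differs from it by an invertible element of $\M$. By insertion of coordinates, $z$ and $z'$ are images of vertices.

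It remains to see that $D^{-1}\D$ is a directed structure on $\sd_kX$. It contains the simplicial $d$-paths because $y$ is nondecreasing in $x$. It is stable under $h\in\M$ because $Dh=\tilde hD$, where $\tilde h\in\M$ is a rescaled copy of $h$ on each $W_j$. Finally, let $\gamma$ be controlled by the $\xi_i$. Insertion of coordinates shows that $D^{-1}\gamma$ is controlled by the $h_{W_j}\circ\xi_i$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Cubical sets and flows}\label{cube_sec}

Let $\A$ be any subcategory of the category of posets whose objects are the $\{0<1\}^n$ for $n\geq0$. Presheaves on $\A$ are called \emph{$\A$-sets}. The realization of the nerve of $\{0<1\}^n$ is $[0,1]^n$. Each map of $\A$ induces a nondecreasing map of topological cubes, whose components are constants or maxima of minima of coordinates.

\begin{defn}
The \emph{geometric realization} and the \emph{globular realization} of an $\A$-set $K$ are the space and the topological category
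\[|K|_{geom}=\varinjlim_{\A[n]\to K}[0,1]^n,\qquad |K|_{glob}=\varinjlim_{\A[n]\to K}|\rig[N\{0<1\}^n]|,\]
where $\A[n]$ is the presheaf represented by $\{0<1\}^n$. A \emph{$d$-path} of $K$ is a finite concatenation of images of nondecreasing paths in cubes.
\end{defn}

\begin{thm}\label{cubical}
For every $\A$-set $K$, there is a natural zigzag of weak equivalences between $|K|_{glob}$ and the category of Moore $d$-paths between vertices of $K$. For all vertices $a,b$, the space $|K|_{glob}(a,b)$ is homotopy equivalent to the space of $d$-paths from $a$ to $b$ in $|K|_{geom}$.
\end{thm}

\begin{proof}
Let $TK=\varinjlim N\{0<1\}^n$ be the triangulation of $K$. Then $|TK|=|K|_{geom}$ and $|\rig[TK]|=|K|_{glob}$, all functors involved being colimit-preserving. Each simplex of $TK$ factors through a cube by a map whose components are $0$, $1$ or coordinates. So the simplicial $d$-paths are $d$-paths of $K$, and $\M$ acts on each cube coordinatewise. A nondecreasing path in a cube is controlled by its coordinates. Hence the $d$-paths of $K$ form a directed structure on $TK$, and Theorem~\ref{main} applies.
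\end{proof}

For cubical sets with connections, $T$ is a left Quillen equivalence to the Joyal model structure \cite{DKLS}. Their spaces of $d$-paths are thus the mapping spaces of the $(\infty,1)$-categories which they present.

We finally return to flows, that is, to small topologically enriched semicategories. Suppose that the maps of $\A$ are \emph{cotransverse} \cite{G2}: they take edges of the cube to edges. Let $\Ch(P)$ be the chain replacement of a poset $P$ introduced in \cite{G5}. It is the flow obtained from $|\rig[NP]|$ by removing the identities, and it is functorial for strictly increasing maps. Put $|K|_{ch}=\varinjlim\Ch(\{0<1\}^n)$.

\begin{cor}\label{flows}
Let $K$ be any $\A$-set, the maps of $\A$ being cotransverse. The space of execution paths $\mathbb{P}_{a,b}|K|_{ch}$ is homotopy equivalent to the space of nonconstant $d$-paths from $a$ to $b$. If $K$ is a precubical set or a cofibrant symmetric transverse set, the same holds for the realizations $|K|_q$ and $|K|_{nat}$ of \cite{G1,G2}.
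\end{cor}

\begin{proof}
Freely adjoining identities is a left adjoint, so it takes $|K|_{ch}$ to $|K|_{glob}$. This settles the case $a\neq b$. The sum of the coordinates induces a map $|K|_{geom}\to\mathbb{R}/\mathbb{Z}$. The winding number of a directed loop is locally constant, and it vanishes only for the constant loop. So the constant loop is an isolated point. The functor $\Theta$ matches it with the adjoined identity, and we may remove both.

In the precubical case, $|\square[n]|_{ch}$ is obtained from $|\partial\square[n]|_{ch}$, for $n\geq1$, by attaching one globular $(k-1)$-cell for each nondegenerate $k$-simplex of the triangulated cube which is not in its boundary. The map $\Ch(\{0<1\}^n)\to\{0<1\}^n$ is a weak equivalence of flows. Thus $|-|_{ch}$ is a q-realization functor in the sense of \cite[Definition~3.6]{G1}. The same is true for symmetric transverse sets, whose boundary inclusions are freely generated by the precubical ones \cite{G2}. Every q-realization functor gives the same spaces of execution paths as $|-|_{nat}$ up to homotopy: on precubical sets by \cite[Theorems~3.8 and~5.8]{G1}, and on cofibrant symmetric transverse sets by the main theorem of \cite{G2}.
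\end{proof}

\end{document}
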